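\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wPi}{\widetilde{\Pi}}
\newcommand{\wPsi}{\widetilde{\Psi}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\GL}{GL}
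\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\title[A Squarefree Sieve for Drinfeld Modules]{A Squarefree Sieve for the Reductions of a Drinfeld Module and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld module of any rank over $\Fq(\theta)$, without complex multiplication, and let $f_P$ be the characteristic polynomial of its Frobenius at a prime $P$. We prove that every squarefree polynomial in the coefficients of $f_P$ takes squarefree values for exactly the proportion of primes $P$ predicted by the Galois action on torsion. The module $\phi$ and the finite field $\Fq$ are fixed, and $q$ is arbitrary. A first application is an asymptotic formula for the number of primes at which the reduction of $\phi$ has squarefree Euler--Poincar\'e characteristic. A second is an asymptotic formula for the number of primes at which Frobenius generates a maximal order. These are the Drinfeld module versions of conjectures on elliptic curves over $\mathbb{Q}$ which are not known to follow from the Generalized Riemann Hypothesis. The square factors that are too large for Chebotarev's theorem are handled by a two--variable form of Stepanov's method, applied to the $t$--motive of $\phi$.
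\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Drinfeld module}
Let $q$ be a power of a prime $p$, and put $A=\Fq[t]$ and $K=\Fq(\theta)$. The letter $\ell$ always denotes a monic irreducible element of $A$. We write $|a|=q^{\deg a}$ for $a\in A\setminus\{0\}$, and $\widehat A=\prod_\ell A_\ell$ for the profinite completion of $A$.

Throughout, $\phi$ is a Drinfeld $A$--module of rank $r\geq 1$ over $K$, given by
\[\phi_t=\theta+g_1\tau+\dots+g_r\tau^r,\qquad g_i\in\Fq[\theta],\qquad g:=g_r\neq0,\]
where $\tau$ is the $q$--power map. We assume that $\phi$ has no complex multiplication, that is, $\End_{\overline K}(\phi)=A$.

Let $\cP_d$ be the set of monic irreducible $P\in\Fq[\theta]$ of degree $d$ which do not divide $g$. Thus $\#\cP_d\sim q^d/d$. For $P\in\cP_d$, we write $\F_P$ for the residue field and $P(t)$ for the corresponding prime of $A$.

\subsection{The Frobenius polynomials}
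The torsion points of $\phi$ afford a representation
\[\rho:\Gal(K^\sep/K)\longrightarrow\GL_r(\widehat A).\]
For $P\in\cP_d$, the characteristic polynomial of Frobenius at $P$ in the $\ell$--adic component of $\rho$ is the same for all $\ell\neq P(t)$ and has coefficients in $A$. We denote it by
\[f_P(X)=X^r+c_1(P)X^{r-1}+\dots+c_r(P).\]
It is a power of the minimal polynomial of the Frobenius endomorphism $\pi_P$ of the reduction of $\phi$. The monic generator $\chi_P$ of the Fitting ideal of the finite $A$--module $\phi(\F_P)$ is called its Euler--Poincar\'e characteristic, and $\chi_PA=f_P(1)A$. (See \cite{Gek91} or \cite[\S4.12]{Goss} for these facts.) The polynomial $\chi_P$ plays the role of the number of points of an elliptic curve over a finite field, and the quotients $P(t)/\chi_P$ are the Euler factors at good primes in Taelman's class number formula \cite{Tae12}.

\begin{definition}
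Let $\bc=(c_1,\dots,c_r)$ and $\bc'=(c'_1,\dots,c'_r)$ be indeterminates. For $F\in A[\bc,\bc']$ and $P\in\cP_d$, let $F(P)\in A$ be the result of substituting $c_i(P)$ for $c_i$ and $\frac{d}{dt}c_i(P)$ for $c_i'$. For a matrix $\gamma$ of size $r$, let $\bc(\gamma)$ be the tuple of non--leading coefficients of $\det(X-\gamma)$.
\end{definition}

\subsection{The expected densities}
We rely on the following open image theorem.

\begin{theorem}[Pink--R\"utsche \cite{PR09}]\label{T:open}
The image of $\rho$ is open in $\GL_r(\widehat A)$.
\end{theorem}

For $d\in\mathbb{Z}$, let $\Gamma_d$ be the set of all $\rho(\sigma)$ such that $\sigma$ acts on $\Fb$ as the $q^d$--power map. The torsion points of $\phi$ lie in the finite extension of $\Fq(\!(1/\theta)\!)$ generated by its period lattice, so the field that they generate has finitely many constants. Hence the group $\Gamma_0$ is open as well, and its coset $\Gamma_d$ is periodic in $d$. Let $\mu_d$ be the $\Gamma_0$--invariant probability measure on $\Gamma_d$. We fix a finite set $S$ of primes of $A$ such that
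\[\Gamma_0\supseteq\prod_{\ell\notin S}\GL_r(A_\ell).\]

\begin{definition}
For $H\in A[\bc]$, put
\[\delta_d(H):=\mu_d\bigl\{\gamma\in\Gamma_d\ :\ \ell^2\nmid H(\bc(\gamma))\text{ for all }\ell\bigr\}.\]
Let $\delta_{d,S}(H)$ be defined in the same way, with $\ell$ restricted to $S$. Let $\omega_\ell(H)$ be the proportion of $\gamma\in\GL_r(A/\ell^2)$ for which $H(\bc(\gamma))=0$.
\end{definition}

By the choice of $S$, we have
\begin{equation}\label{E:product}
\delta_d(H)=\delta_{d,S}(H)\cdot\prod_{\ell\notin S}\bigl(1-\omega_\ell(H)\bigr).
\end{equation}

\subsection{Statement of the results}
The statements below are proved in \S\ref{S:main}. In all of them $\phi$ and $q$ are fixed and $d\to\infty$. The central one says that congruences are the only obstruction to squarefree values.

\begin{theorem}[Squarefree values]\label{T:squarefree}
If $H$ is a squarefree element of $A[\bc]$, then
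\[\#\{P\in\cP_d: H(P)\text{ is squarefree}\}=\bigl(\delta_d(H)+o(1)\bigr)\frac{q^d}{d}.\]
\end{theorem}

Taking $H_\chi:=1+c_1+\dots+c_r$ solves the problem of squarefree orders for $\phi$.

\begin{corollary}[Squarefree Euler--Poincar\'e characteristics]\label{C:euler}
We have
\[\#\{P\in\cP_d: \chi_P\text{ is squarefree}\}=\bigl(\delta_d(H_\chi)+o(1)\bigr)\frac{q^d}{d},\]
and $\delta_d(H_\chi)>0$ if and only if $\delta_{d,S}(H_\chi)>0$. If $r=2$, then
\[\delta_d(H_\chi)=\delta_{d,S}(H_\chi)\cdot\prod_{\ell\notin S}\left(1-\frac{|\ell|^3-|\ell|-1}{|\ell|^2(|\ell|-1)(|\ell|^2-1)}\right).\]
\end{corollary}

The next theorem concerns the order $A[\pi_P]$. For $r=2$ and $q$ odd, it counts the primes for which $c_1(P)^2-4c_2(P)$ is squarefree.

\begin{theorem}[Maximal Frobenius orders]\label{T:maximal}
The number of $P\in\cP_d$ such that $\pi_P$ has degree $r$ over $\Fq(t)$ and $A[\pi_P]$ is integrally closed is $(\delta_d^{\max}+o(1))\,q^d/d$, where
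\[\delta_d^{\max}:=\mu_d\bigl\{\gamma\in\Gamma_d\ :\ A_\ell[X]/(\det(X-\gamma_\ell))\text{ is regular for all }\ell\bigr\}.\]
\end{theorem}

Both theorems rest on the following estimate, in which the degree of $\ell$ is not bounded from above.

\begin{theorem}[Sieve for Frobenius polynomials]\label{T:sieve}${}$
\begin{enumerate}
\item Let $F,G\in A[\bc,\bc']$ be coprime. Let $N_d(\Lambda)$ be the number of $P\in\cP_d$ such that $F(P)$ and $G(P)$ have a common prime factor $\ell\neq P(t)$ with $\deg\ell>\Lambda$. There is a constant $C=C(\phi,F,G)$ such that
\[\limsup_{d\to\infty}\frac{N_d(\Lambda)}{\#\cP_d}\leq Cq^{-\Lambda},\qquad\text{for all }\Lambda\geq0.\]
\item If $H\in A[\bc]$ is not divisible by $c_r$, then $P(t)$ divides $H(P)$ for only $o(q^d/d)$ primes $P\in\cP_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
For elliptic curves over $\mathbb{Q}$ without complex multiplication, the counterpart of Theorem \ref{T:squarefree} is a conjecture of Akhtari, David, Hahn and Thompson \cite{ADHT}, who proved it on average over curves. Average results for squarefree orders and for squarefree discriminants were obtained earlier by Gekeler \cite{Gek08} and by David and Jim\'enez Urroz \cite{DJU}. The Euler factor in Corollary \ref{C:euler} has the same shape as Gekeler's. Cojocaru \cite{Coj08} treated squarefree orders for curves with complex multiplication.

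For Drinfeld modules, densities are known for the primes at which $\phi(\F_P)$ is cyclic or has a given first elementary divisor \cite{KL09,CS15} and, in rank two, for those at which $A[\pi_P]$ is the whole endomorphism ring \cite{CP15}. The problem of large square factors is different. A factor $\ell^2$ of $\chi_P$ may have degree close to $d$, while the group $\GL_r(A/\ell^2)$ has about $|\ell|^{2r^2}$ elements, far more than there are primes in $\cP_d$. We know of no earlier case of Corollary \ref{C:euler} with positive density for a fixed $\phi$ of rank $r\geq2$ without complex multiplication.

For the Carlitz module, $c_1(P)=-P(t)$, and Theorem \ref{T:squarefree} becomes a theorem of Lando \cite{Lan15} on squarefree values at primes. Theorem \ref{T:sieve} is modeled on Ekedahl's sieve \cite{Eke91}. The use of $d/dt$ to turn a square factor into a common factor comes from Ramsay \cite{Ram92} and Poonen \cite{Poo03}.
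\end{remark}

\begin{remark}
The proof gives no rate for the terms $o(1)$. We do not treat modules with complex multiplication, or base fields larger than $K$.
\end{remark}

Here is the plan of the proof. In \S\ref{S:matrices}, we express all the $f_P$ with $P\in\cP_d$ through one matrix $\Pi_d(t,x)$ of polynomials, and we prove a multiplicity estimate for polynomials in its entries. A common factor of $F(P)$ and $G(P)$ then gives points $(\lambda,\zeta)$, with $\zeta\in\F_{q^d}$, on two plane curves whose B\'ezout number is $O(dq^d)$. This bound just fails to be useful. In \S\ref{S:count}, we gain an arbitrarily large constant factor by constructing auxiliary polynomials which depend on $x$ only through a high power $x^{q^s}$, in the manner of Stepanov and Bombieri \cite{Bom74}. In \S\ref{S:main}, we combine this with Weil's bound, which covers the primes $\ell$ of moderate degree.

\section{Frobenius Matrices and a Multiplicity Estimate}\label{S:matrices}

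\subsection{The matrices $\Pi_d$}
Let $x$ be an indeterminate. Consider the $r\times r$ matrix
\[M(t,x):=\begin{pmatrix}0&g(x)&&\\ \vdots&&\ddots&\\ 0&&&g(x)\\ t-x&-g_1(x)&\cdots&-g_{r-1}(x)\end{pmatrix},\]
which is $t-x$ if $r=1$, and put
\[\Pi_d(t,x):=M(t,x^{q^{d-1}})\cdots M(t,x^q)M(t,x).\]
For $0\leq s\leq d$, we have
\begin{align}
\Pi_d(t,x)&=\Pi_{d-s}(t,x^{q^s})\,\Pi_s(t,x),\label{E:cocycle}\\
\det\Pi_d(t,x)&=\pm\prod_{i=0}^{d-1}g(x^{q^i})^{r-1}(t-x^{q^i}).\label{E:det}
\end{align}

The matrix $g(\theta)^{-1}M(t,\theta)$ describes the $t$--motive of $\phi$. We recall how the motive determines the torsion (see \cite[\S1.8]{And86} and \cite[\S5.6]{Goss}). Let $a\in A\setminus\{0\}$, and let $k$ be either $K$ or a residue field $\F_P$ with $P\nmid g$ and $P(t)\nmid a$. Write $z\mapsto z^{(s)}$ for the $q^s$--power map on the first factor of $k^\sep\otimes_{\Fq}A/a$. Then the solutions of
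\begin{equation}\label{E:motive}
g(\theta)\,z^{(1)}=M(t,\theta)\,z,\qquad z\in(k^\sep\otimes_{\Fq}A/a)^r,
\end{equation}
form a free $A/a$--module of rank $r$ which is isomorphic to $\phi[a](k^\sep)$, compatibly with the Galois action. Moreover, a basis of this module is also a basis of $(k^\sep\otimes A/a)^r$ over $k^\sep\otimes A/a$.

\begin{lemma}\label{L:charpoly}
Let $\zeta\in\F_{q^d}$ be a root of $P\in\cP_d$, and let $\nu\in\Fq^\times$ be the norm of $g(\zeta)$. Then $f_P$ is the characteristic polynomial of $\nu^{-1}\Pi_d(t,\zeta)$. In particular, $c_r(P)$ and $\det\Pi_d(t,\zeta)$ lie in $\Fq^\times\cdot P(t)$.
\end{lemma}

\begin{proof}
Take $k=\F_P$ and $a$ prime to $P(t)$. Let $\Psi$ be a matrix whose columns are a basis of solutions of \eqref{E:motive}. Iteration gives $\Psi^{(d)}=\nu^{-1}\Pi_d(t,\zeta)\Psi$. Also $\Psi^{(d)}=\Psi\gamma$, where $\gamma$ is the matrix of Frobenius on $\phi[a]$. So the two characteristic polynomials agree modulo every such $a$. The last assertion follows from \eqref{E:det}.
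\end{proof}

To keep track of first derivatives in $t$, we use a dual number $\eps$, with $\eps^2=0$, and put
\[\wPi_d(t,x):=\Pi_d(t+\eps,x)=\Pi_d+\eps\,\partial_t\Pi_d.\]
By the \emph{coordinates} of a matrix $Z_0+\eps Z_1$ we mean the entries of $Z_0$ and $Z_1$. Let $\bU=U+\eps V$ be the $r\times r$ matrix whose $2r^2$ coordinates are indeterminates, and let $y$ be one more indeterminate. Set
\[\KK:=\Fq(t,x),\qquad \cS:=\Fq[t,x,y,\bU]\ \subset\ R:=\KK[y,\bU].\]
Thus $R$ is a polynomial ring over $\KK$ in $n:=2r^2+1$ variables. For $\Phi\in R$, we write $\deg\Phi$ for the total degree in these $n$ variables.

\begin{definition}
For $\Phi\in R$ and $d\geq0$, let
\[\Phi_d(t,x):=\Phi\bigl(t,x,x^{q^d},\wPi_d(t,x)\bigr)\in\KK.\]
\end{definition}

Let $\kappa\geq1$ be the largest $x$--degree of an entry of $M$. If $\Phi\in\cS$, then $\Phi_d\in\Fq[t,x]$ and
\begin{equation}\label{E:degrees}
\deg_t\Phi_d\leq d\deg\Phi+O_\Phi(1),\qquad \deg_x\Phi_d\leq\kappa q^d\deg\Phi+O_\Phi(1).
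\end{equation}

\subsection{Expansion in the variable $x$}
Let $u$ be a new variable, and put
\[\wY_s(t,x;u):=\wPi_s(t,x)^{-1}\,\wPi_s(t,x+u).\]
By \eqref{E:cocycle}, for $d\geq s$ we have
\begin{equation}\label{E:flow}
\wPi_d(t,x+u)\equiv\wPi_d(t,x)\,\wY_s(t,x;u)\pmod{u^{q^s}}.
\end{equation}
Hence the $\wY_s$ converge to a matrix $\wY$ with coordinates in $\KK[\![u]\!]$, and $\wY\equiv\wY_s$ modulo $u^{q^s}$. This is the usual passage from a Frobenius module to an iterative differential module (compare \cite{Mat09}).

\begin{proposition}\label{P:independence}
The variable $u$ and the $2r^2$ coordinates of $\wY$ are algebraically independent over $\KK$.
\end{proposition}

\begin{proof}
Suppose that $B(t,x,u,\wY)=0$ for some nonzero $B\in\Fq[t,x,u,\bU]$. Choose $h\in K^\sep$ with $h^{q-1}=g(\theta)$, and let $K'=\Fb(\theta,h)$. The group $\rho(\Gal(K^\sep/K'))$ is closed and of finite index in $\Gamma_0$, hence open. We can therefore choose $\ell$ so that this group maps onto $\GL_r(A/\ell^2)$, and so that
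\[\deg\ell>\deg_tB,\qquad |\ell|>r+\deg_\bU B.\]
Let $L=K'(\phi[\ell^2])$. Multiplying a basis of solutions of \eqref{E:motive} by $h$, we obtain $\Psi\in\GL_r(L\otimes A/\ell^2)$ with $\Psi^{(1)}=M(t,\theta)\Psi$. Hence $\Psi^{(s)}=\Pi_s(t,\theta)\Psi$ for all $s$.

Let $\lambda\in\Fb$ be a root of $\ell$. The substitution $t\mapsto\lambda+\eps$ identifies $A/\ell^2$ with $\Fq(\lambda)[\eps]$, and it takes $\Psi$ to a matrix $\wPsi\in\GL_r(L[\eps])$. The conjugates of $\wPsi$ under $\Gal(L/K')$ are the matrices $\wPsi\gamma$, with $\gamma\in\GL_r(\Fq(\lambda)[\eps])$.

Since $L/\Fb(\theta)$ is separable, there is a morphism of $\Fb$--algebras $T:L\to L[\![u]\!]$ with $T(\theta)=\theta+u$ which is the identity modulo $u$. The matrix $\wPi_s(\lambda,\theta)\wPsi$ is the image of $\Psi^{(s)}$, so its coordinates are $q^s$--th powers in $L$. They are therefore fixed by $T$ modulo $u^{q^s}$, which means that
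\[\wPi_s(\lambda,\theta+u)\,T(\wPsi)\equiv\wPi_s(\lambda,\theta)\,\wPsi\pmod{u^{q^s}}.\]
By \eqref{E:det}, the coefficients of $\wY$ are regular at $(t,x)=(\lambda,\theta)$. Letting $s\to\infty$, we find
\[\wY(\lambda,\theta;u)=\wPsi\cdot T(\wPsi)^{-1}.\]

The ring $L\otimes_{\Fb}L$ is a domain, and it is algebraic over $\Fb[\theta_1,\theta_2]$, where $\theta_1=\theta\otimes1$ and $\theta_2=1\otimes\theta$. The map $a\otimes b\mapsto aT(b)$ is injective on this subring, so it is injective. Consequently,
\[B\bigl(\lambda,\theta_1,\theta_2-\theta_1,\ (\wPsi\otimes1)(1\otimes\wPsi)^{-1}\bigr)=0\quad\text{in }L\otimes_{\Fb}L.\]
Now let $\Gal(L/K')$ act on the second factor only. It follows that the polynomial
\[\det U\cdot B\bigl(\lambda,\theta_1,\theta_2-\theta_1,\ (\wPsi\otimes1)\,\bU\,(1\otimes\wPsi)^{-1}\bigr)\]
vanishes whenever the coordinates of $\bU$ take values in $\Fq(\lambda)$. Its degree is less than $|\ell|=\#\Fq(\lambda)$, so it is the zero polynomial. The linear substitution in $\bU$ is invertible, and $\theta_1,\theta_2$ are algebraically independent over $\Fb$. Hence $B(\lambda,x,u,\bU)=0$. This means that $\ell$ divides $B$, which contradicts $\deg\ell>\deg_tB$.
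\end{proof}

\begin{lemma}\label{L:rigidity}
For each $\Phi\in\cS$ there are an integer $s_0$ and a nonzero $\Delta\in\Fq[t,x]$ with the following property. Let $d\geq s_0$, and let $\lambda,\xi$ be elements of a field $\Omega\supseteq\Fq$ with $\Delta(\lambda,\xi)\neq0$. If $u^{q^{s_0}}$ divides $\Phi_d(\lambda,\xi+u)$, then
\[\Phi\bigl(\lambda,x,\xi^{q^d},\wPi_d(\lambda,\xi)\,\bU\bigr)=0\quad\text{in }\Omega[x,\bU].\]
\end{lemma}

\begin{proof}
Let $e$ be the total degree of $\Phi$ in $x$ and $\bU$. By Proposition \ref{P:independence}, the finitely many monomials of degree at most $e$ in $u$ and the coordinates of $\wY$ are linearly independent over $\KK$. They remain so modulo $u^{q^{s_0}}$ for some $s_0$, so a maximal minor of the matrix of their first $q^{s_0}$ coefficients is nonzero. Let $\Delta$ be the product of the numerator of this minor and $\det\Pi_{s_0}$. If $\Delta(\lambda,\xi)\neq0$, then the same monomials in $u$ and the coordinates of $\wY_{s_0}(\lambda,\xi;u)$ are defined and are linearly independent in $\Omega[u]/(u^{q^{s_0}})$. On the other hand, \eqref{E:flow} gives
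\[\Phi_d(\lambda,\xi+u)\equiv\Phi\bigl(\lambda,\xi+u,\xi^{q^d},\wPi_d(\lambda,\xi)\,\wY_{s_0}(\lambda,\xi;u)\bigr)\pmod{u^{q^{s_0}}}.\]
The right side is a linear combination of these monomials. If it vanishes, then all its coefficients vanish, which is the assertion.
\end{proof}

\begin{corollary}[Multiplicity estimate]\label{C:multiplicity}
For each nonzero $\Phi\in\cS$ there are an integer $s_0$ and nonzero polynomials $\Delta\in\Fq[t,x]$ and $\beta\in\Fq[t,y]$ such that, for $d\geq s_0$ and $\lambda,\xi$ in any extension field of $\Fq$,
\[\Delta(\lambda,\xi)\,\beta(\lambda,\xi^{q^d})\det\Pi_d(\lambda,\xi)\neq0\quad\Longrightarrow\quad\ord_{x=\xi}\Phi_d(\lambda,x)<q^{s_0}.\]
In particular, $\Phi_d\neq0$ for all $d\geq s_0$.
\end{corollary}

\begin{proof}
Let $\beta$ be a nonzero coefficient of $\Phi$, viewed as a polynomial in $x$ and $\bU$. If $\det\Pi_d(\lambda,\xi)\neq0$, then $\bU\mapsto\wPi_d(\lambda,\xi)\bU$ is invertible, so the conclusion of Lemma \ref{L:rigidity} would force $\beta(\lambda,\xi^{q^d})=0$. For the last assertion, take $\lambda$ and $\xi$ algebraically independent.
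\end{proof}

\section{Counting Common Zeros}\label{S:count}

In this section $s\geq1$ is a parameter and $Q:=q^s$. We always fix $s$, let $d\to\infty$, and only then let $s\to\infty$. Implied constants never depend on $d$, and they depend on $s$ only when we write $O_s$.

\subsection{Auxiliary polynomials}

\begin{definition}
Let $\iota_s:R\to R$ be the ring morphism
\[\iota_s\Phi:=\Phi\bigl(t,x^Q,y,\ \bU\cdot\wPi_s(t,x)^{-1}\bigr).\]
For an ideal $I\subseteq R$, put $I_s:=\iota_s^{-1}(I)$. For $J\geq1$, let $h_I(J)$ be the $\KK$--dimension of the image in $R/I$ of the polynomials of degree at most $J$.
\end{definition}

The map $\iota_s$ preserves degrees, and \eqref{E:cocycle} gives
\begin{equation}\label{E:shift}
(\iota_s\Phi)_d(t,x)=\Phi_{d-s}(t,x^Q),\qquad\text{for }d\geq s.
\end{equation}
Thus, passing from $I$ to $I_s$ replaces $q^d$ by $q^d/Q$ in \eqref{E:degrees}. The next lemma bounds the increase in $\deg\Phi$ that comes with this gain. We use the standard fact that $h_I(J)$ has the order of magnitude $J^{\dim R/I}$. For $I=R$ we have $h_I=0$, and we agree that $\dim R/I=-\infty$.

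\begin{lemma}\label{L:auxiliary}
Let $I$ be an ideal of $R$.
\begin{enumerate}
\item We have $h_{I_s}(J)\leq Q\cdot h_I(J)$ for all $J$.
\item If $\dim R/I\leq n-2$, then $I_s\cap\cS$ contains a nonzero element of degree $O(Q^{1/2})$.
\item If $I$ is prime and $\dim R/I\leq n-3$, then $I_s\cap\cS$ contains two elements $\Phi,\Theta$ of positive degree, coprime in $R$, such that $\deg\Phi\cdot\deg\Theta=O(Q^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\iota_s$ takes polynomials which are linearly independent over $\KK$ modulo $I_s$ to polynomials which are linearly independent over $\Fq(t,x^Q)$ modulo $I$. The latter field has index $Q$ in $\KK$.

(2) The polynomials of degree at most $J$ form a space of dimension at least $J^n/n!$, while $h_{I_s}(J)=O(QJ^{n-2})$. Take for $J$ a large enough multiple of $Q^{1/2}$, and clear denominators.

(3) Now $h_{I_s}(J)=O(QJ^{n-3})$. Let $\Phi$ be a nonzero element of $I_s$ of least degree $a$. As in (2), we have $a=O(Q^{1/3})$. Since $I_s$ is prime, $a\geq1$ and $\Phi$ is irreducible. For $J\geq2a$,
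\[h_{\Phi R}(J)=\sum_{j=J-a+1}^{J}\binom{j+n-1}{n-1}\geq\frac{a\,(J/2)^{n-1}}{(n-1)!}.\]
This exceeds $h_{I_s}(J)$ for some $J=O(a+\sqrt{Q/a})$. So $I_s$ contains an element $\Theta$ of degree at most $J$ which is not divisible by $\Phi$. Finally, $aJ=O(a^2+\sqrt{aQ})=O(Q^{2/3})$, and we clear denominators again.
\end{proof}

Before applying B\'ezout's theorem to $\Phi_d$ and $\Theta_d$, we must control their common factors.

\begin{lemma}\label{L:gcd}
Let $\Phi,\Theta\in\cS$ be nonzero and coprime in $R$. Let $E_d$ be the product of the distinct irreducible polynomials in $\Fb[t,x]$ which divide both $\Phi_d$ and $\Theta_d$ but do not divide $\det\Pi_d$. Then $\deg_tE_d=o(d)$.
\end{lemma}

\begin{proof}
Let $s_0,\Delta,\beta$ be attached to $\Phi$ by Corollary \ref{C:multiplicity}. Fix $s$, and apply Lemma \ref{L:auxiliary}(2) to $I=(\Phi,\Theta)$. We get a nonzero $\Xi\in\cS$ of degree $O(Q^{1/2})$ and a nonzero $D\in\Fq[t,x]$ with $D\cdot\iota_s\Xi\in\Phi\cS+\Theta\cS$. Put
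\[W(t,x):=\Xi_{d-s}(t,x^Q).\]
For large $d$ this polynomial is nonzero, by Corollary \ref{C:multiplicity}, and $E_d$ divides $DW$, by \eqref{E:shift}.

The factors of $E_d$ which divide $D\cdot\Delta\cdot\beta(t,x^{q^d})$ contribute $O_s(1)$ to $\deg_tE_d$. Let $E$ be any other irreducible factor, and let $(\lambda,\xi)$ be the generic point of the curve $E=0$. Corollary \ref{C:multiplicity} applies at this point and gives
\[\ord_{x=\xi}E(\lambda,x)\leq\ord_{x=\xi}\Phi_d(\lambda,x)<q^{s_0}.\]
On the other hand, $W(\lambda,x)$ is a polynomial in $x^Q$ which vanishes at $\xi$, so it vanishes there to order at least $Q$. Write $W=E^mW_1$ with $E\nmid W_1$. Then $W_1(\lambda,\xi)\neq0$, and hence $m\geq Q/q^{s_0}$. By \eqref{E:degrees},
\[\deg_tE_d\leq\frac{q^{s_0}}{Q}\deg_tW+O_s(1)=O(Q^{-1/2}d)+O_s(1).\]
Since $s$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Common factors of large degree}

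\begin{theorem}[Zero count]\label{T:count}
Let $F,G\in\Fq[t,\bU]$ be coprime, and let $\eta>0$. Let $Z_d$ be the set of $\zeta\in\F_{q^d}$ for which there are at least $\eta d$ elements $\lambda\in\Fb$ with
\begin{equation}\label{E:badpoint}
F_d(\lambda,\zeta)=G_d(\lambda,\zeta)=0,\qquad\det\Pi_d(\lambda,\zeta)\neq0.
\end{equation}
Then $\#Z_d=o(q^d)$.
\end{theorem}

\begin{proof}
The polynomials $F$ and $G$ remain coprime in $\KK[\bU]$ and do not involve $y$. Hence the ideal $I=(F,G,y-x)$ satisfies $\dim R/I\leq n-3$. Fix $s$, and apply Lemma \ref{L:auxiliary}(3) to each minimal prime of $I$. We obtain pairs $(\Phi^j,\Theta^j)$, indexed by $j=1,\dots,m$, where $m\geq0$ does not depend on $s$.

A power of the product of the ideals $(\iota_s\Phi^j,\iota_s\Theta^j)$ is contained in $I$. Let $D\in\Fq[t,x]$ be a nonzero multiple of $\det\Pi_s$ which clears all denominators in the finitely many identities expressing this inclusion. Note that $(y-x)_d=x^{q^d}-x$ vanishes on $\F_{q^d}$. So if $\zeta\in\F_{q^d}$, if \eqref{E:badpoint} holds, and if $D(\lambda,\zeta)\neq0$, then \eqref{E:shift} shows that for some $j$
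\begin{equation}\label{E:auxzero}
\Phi^j_{d-s}(\lambda,\zeta^Q)=\Theta^j_{d-s}(\lambda,\zeta^Q)=0.
\end{equation}
Moreover, $\det\Pi_{d-s}(\lambda,\zeta^Q)\neq0$, by \eqref{E:cocycle}.

Let $d$ be so large that all the $\Phi^j_{d-s}$ and $\Theta^j_{d-s}$ are nonzero. Discard from $Z_d$ the elements $\zeta$ for which $D(t,\zeta)$ or some $\Phi^j_{d-s}(t,\zeta^Q)$ is the zero polynomial in $t$. The map $\zeta\mapsto\zeta^Q$ is injective, so by \eqref{E:degrees} we have discarded $O(Q^{2/3}q^{d-s})+O_s(1)$ elements.

Let $\zeta$ be one of the remaining elements, and let $E^j_{d-s}$ be the polynomial attached to $(\Phi^j,\Theta^j)$ in Lemma \ref{L:gcd}. Then
\[D(t,\zeta)\prod_{j=1}^mE^j_{d-s}(t,\zeta^Q)\]
is a nonzero polynomial of degree $o(d)$, uniformly in $\zeta$. For large $d$, at least $\eta d/2$ of the solutions $\lambda$ of \eqref{E:badpoint} are therefore not among its roots. For each of these, the point $(\lambda,\zeta^Q)$ satisfies \eqref{E:auxzero} for some $j$ and lies on no common component of the two curves in \eqref{E:auxzero}.

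By B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$, the number of such points for a given $j$ is at most
\[\deg_t\Phi^j_{d-s}\cdot\deg_x\Theta^j_{d-s}+\deg_x\Phi^j_{d-s}\cdot\deg_t\Theta^j_{d-s}.\]
By \eqref{E:degrees}, for large $d$ this is at most $3\kappa\,dq^{d-s}\deg\Phi^j\deg\Theta^j=O(Q^{-1/3}dq^d)$. We divide by $\eta d/2$ and add the discarded elements, to get
\[\limsup_{d\to\infty}\ q^{-d}\,\#Z_d=O\bigl((1+\eta^{-1})\,Q^{-1/3}\bigr).\]
Now let $s\to\infty$.
\end{proof}

\subsection{The characteristic prime}
Theorem \ref{T:count} excludes the zeros of $\det\Pi_d$, which correspond to the prime $\ell=P(t)$. We treat them by a one--variable version of the same argument.

\begin{proposition}\label{P:characteristic}
Let $H\in A[\bc]$ be a polynomial not divisible by $c_r$, let $\nu\in\Fq^\times$, and put $F:=H(\bc(\nu^{-1}U))\in\Fq[t,U]$. Let $i=\lfloor d/2\rfloor$. Then $F_d(\zeta^{q^i},\zeta)=0$ for only $o(q^d)$ elements $\zeta\in\F_{q^d}$.
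\end{proposition}

\begin{proof}
We work in the subrings $\cS^0=\Fq[t,x,y,U]$ and $R^0=\KK[y,U]$. The map $\iota_s$ preserves $R^0$, and Lemma \ref{L:auxiliary}(1) holds there with the same proof. Let $\xi$ be an indeterminate, and for $\Phi\in\cS^0$ put
\[\Phi_d^\flat(\xi):=\Phi_d(\xi^{q^i},\xi)\in\Fq[\xi].\]
Suppose that $F^\flat_d$ has at least $\eta q^d$ zeros in $\F_{q^d}$, for some $\eta>0$ and all $d$ in an infinite sequence. Since $\cS^0$ is countable, we may pass to a subsequence along which, for each $\Phi\in\cS^0$, the polynomial $\Phi^\flat_d$ is either eventually zero or eventually nonzero. From now on, $d$ is large and lies in this subsequence. The $\Phi$ of the first kind form a prime ideal $\fq\subset\cS^0$. Both $i$ and $d-i$ tend to infinity, so distinct monomials in $t,x,y$ eventually give distinct powers of $\xi$. Hence
\[\fq\cap\Fq[t,x,y]=0.\]

\emph{Step 1: the shape of $\fq$.} Let $\Phi\in\fq$, let $s_0$ and $\Delta$ be as in Lemma \ref{L:rigidity}, and put $\lambda=\xi^{q^i}$. For large $d$ we have $\Delta(\lambda,\xi)\neq0$ and
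\[\Phi_d(\lambda,\xi+u)\equiv\Phi_d^\flat(\xi+u)=0\pmod{u^{q^{s_0}}}.\]
Let $U'$ be a second matrix of indeterminates. Lemma \ref{L:rigidity} gives
\begin{equation}\label{E:leaf}
\Phi\bigl(\lambda,x,\xi^{q^d},\Pi_d(\lambda,\xi)\,U'\bigr)=0\quad\text{in }\Fq(\xi)[x,U'].
\end{equation}
In other words, if we expand $\Phi(t,x,y,UU')$ as a polynomial in $x$ and $U'$, then all its coefficients lie in $\fq_0:=\fq\cap\Fq[t,y,U]$. Setting $U'=1$ shows that $\fq_0$ generates $\fq$. Setting $U'=\Pi_s^{\pm1}$ shows that the automorphism $U\mapsto U\Pi_s^{-1}$ of $R^0$ preserves $\fq R^0$. Since $\fq R^0$ is defined over $\Fq(t)$, it is also its own preimage under $x\mapsto x^Q$. Therefore
\begin{equation}\label{E:stable}
\iota_s^{-1}(\fq R^0)=\fq R^0.
\end{equation}

\emph{Step 2: $F\notin\fq$.} By \eqref{E:det}, the polynomial $\det\Pi_d(t,\xi)$ has a simple zero at $t=\lambda$, so $\Pi_d(\lambda,\xi)$ has rank $r-1$. The matrices $\Pi_d(\lambda,\xi)U'$ are thus all the matrices whose image lies in a certain hyperplane. Their characteristic polynomials are all the monic polynomials of degree $r$ with constant term zero. If $F$ were in $\fq$, then \eqref{E:leaf} would show that $H$ vanishes identically for $t=\lambda$ and $c_r=0$. As $\lambda$ is transcendental over $\Fq$, this would contradict $c_r\nmid H$.

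\emph{Step 3: the auxiliary polynomial.} Let $n_0$ be the dimension of the domain $R^0/\fq R^0$. The element $y-x$ is nonzero in this domain. The quotient by $y-x$ is the localization of $\Fq[t,y,U]/\fq_0$ at the nonzero elements of $\Fq[t,y]$. It is again a domain, and $F$ is nonzero in it, by Step 2. Hence the ideal $I=(\fq,y-x,F)$ of $R^0$ satisfies $\dim R^0/I\leq n_0-2$.

Fix $s$. Then $h_{I_s}(J)=O(QJ^{n_0-2})$, while $h_{\fq R^0}(J)$ has the order of magnitude $J^{n_0}$. So there is an element $\Phi\in I_s\cap\cS^0$ of degree $O(Q^{1/2})$ which is not in $\fq R^0$. By \eqref{E:stable}, for a suitable nonzero $D\in\Fq[t,x]$, the element $D\cdot\iota_s\Phi$ lies in $\fq+(y-x)\cS^0+F\cS^0$ but not in $\fq$. Put
\[w(\xi):=\Phi_{d-s}(\xi^{q^{i-s}},\xi).\]
By \eqref{E:shift}, we have $(D\cdot\iota_s\Phi)^\flat_d=D^\flat_d(\xi)\,w(\xi^Q)$. For large $d$, this polynomial is nonzero and vanishes at every zero of $F_d^\flat$ in $\F_{q^d}$. Counting its distinct roots with the help of \eqref{E:degrees}, we obtain
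\[\eta q^d\leq\deg D_d^\flat+\deg w\leq\kappa q^{d-s}\deg\Phi+O_s(dq^{d/2})=O(Q^{-1/2}q^d)+O_s(dq^{d/2}).\]
This is false if $s$, and then $d$, are large enough.
\end{proof}

\section{Proofs of the Main Results}\label{S:main}

\subsection{The sieve for Frobenius polynomials}
We begin with the primes $\ell$ whose degree is a small fraction of $d$.

\begin{lemma}\label{L:weil}
There is a constant $\eta\in(0,1)$, depending only on $\phi$, with the following property. Let $\ell\notin S$ with $\deg\ell\leq\eta d$, and let $\mathcal C$ be a union of conjugacy classes in $\GL_r(A/\ell^2)$. Then the number of $P\in\cP_d$ whose Frobenius on $\phi[\ell^2]$ lies in $\mathcal C$ is at most
\[4\cdot\frac{\#\mathcal C}{\#\GL_r(A/\ell^2)}\cdot\frac{q^d}{d}.\]
\end{lemma}

\begin{proof}
The field $K(\phi[\ell^2])$ has constant field $\Fq$ and Galois group $\GL_r(A/\ell^2)$ over $K$. It is generated by $r$ roots of $\phi_{\ell^2}(X)$, a polynomial of degree $O(|\ell|^{2r})$ in both $\theta$ and $X$. The inequalities of Riemann and Castelnuovo \cite[\S3.11]{Sti09} then bound its genus $g_\ell$ by $|\ell|^{C_1}$, for a constant $C_1\geq1$ depending only on $\phi$. Take $\eta=1/(2C_1)$, so that $g_\ell\leq q^{d/2}$.

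Each prime $P$ to be counted is unramified in this field. It gives $d\cdot\#\GL_r(A/\ell^2)$ geometric points on the corresponding curve, and the $q^d$--power Frobenius acts on each of them as some $\gamma\in\mathcal C$. For a given $\gamma$, such points are $\F_{q^d}$--rational on a twist of the curve. By Weil's bound, there are at most $q^d+1+2g_\ell q^{d/2}\leq4q^d$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sieve}]
(1) Let $F^*,G^*\in\Fq[t,\bU]$ be obtained from $F,G$ by the substitution $\bc+\eps\bc'=\bc(U+\eps V)$. We claim that they are coprime. The map $U\mapsto\bc(U)$ is smooth at every cyclic matrix, since such a matrix is conjugate to a companion matrix and the companion matrices form a section. Hence the tangent map $(U,V)\mapsto(\bc,\bc')$ is smooth wherever $U$ is cyclic, and there the locus $F^*=G^*=0$ has codimension at least $2$. A non--cyclic $U$ satisfies $\operatorname{rank}(U-\alpha)\leq r-2$ for some $\alpha$, so such matrices have codimension at least $3$. This proves the claim.

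Let $\lambda$ be a root of $\ell$, and identify $A/\ell^2$ with $\Fq(\lambda)[\eps]$ as before. If $\ell\neq P(t)$, then $\ell$ divides both $F(P)$ and $G(P)$ exactly when the Frobenius of $P$ lies in the conjugation--invariant set
\[\mathcal C_\ell:=\{\gamma\in\GL_r(A/\ell^2):F^*(\lambda,\gamma)=G^*(\lambda,\gamma)=0\}.\]
For all but finitely many $\ell$, the polynomials $F^*(\lambda,\bU)$ and $G^*(\lambda,\bU)$ are coprime. They then define a variety of codimension at least $2$ and bounded degree, so $\#\mathcal C_\ell=O(|\ell|^{2r^2-2})$. Also $\#\GL_r(A/\ell^2)\geq|\ell|^{2r^2}/4$. By enlarging $C$, we may assume that $\Lambda$ exceeds the degrees of the exceptional primes and of the primes in $S$. By Lemma \ref{L:weil}, the primes $\ell$ with $\Lambda<\deg\ell\leq\eta d$ contribute to $N_d(\Lambda)$ at most
\[O\Bigl(\frac{q^d}{d}\sum_{\deg\ell>\Lambda}|\ell|^{-2}\Bigr)=O\Bigl(q^{-\Lambda}\cdot\frac{q^d}{d}\Bigr).\]

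Next, suppose that $F(P)$ and $G(P)$ have a common prime factor $\ell\neq P(t)$ with $\deg\ell>\eta d$. Let $\zeta$ and $\nu$ be as in Lemma \ref{L:charpoly}. That lemma gives
\[F(P)=F^*\bigl(t,\nu^{-1}\wPi_d(t,\zeta)\bigr),\qquad G(P)=G^*\bigl(t,\nu^{-1}\wPi_d(t,\zeta)\bigr),\]
and it shows that $\det\Pi_d(\lambda,\zeta)\neq0$ at each root $\lambda$ of $\ell$. There are more than $\eta d$ such roots. Thus all $d$ roots $\zeta$ of $P$ belong to the set $Z_d$ of Theorem \ref{T:count} for the coprime pair $F^*(t,\nu^{-1}\bU)$, $G^*(t,\nu^{-1}\bU)$. There are $q-1$ possible values of $\nu$, so the number of such $P$ is $o(q^d/d)$.

(2) If $P(t)$ divides $H(P)$, then $H(P)$ vanishes at $t=\zeta^{q^i}$ for every root $\zeta$ of $P$ and every $i$. Apply Lemma \ref{L:charpoly} and Proposition \ref{P:characteristic}, for each $\nu\in\Fq^\times$.
\end{proof}

\subsection{Squarefree values}

\begin{proof}[Proof of Theorem \ref{T:squarefree}]
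Put
\[G:=\frac{\partial H}{\partial t}+\sum_{i=1}^rc_i'\,\frac{\partial H}{\partial c_i},\qquad\text{so that}\qquad G(P)=\frac{d}{dt}H(P).\]
A common irreducible factor of $H$ and $G$ would not involve $\bc'$, so it would divide every partial derivative of $H$. Being a simple factor of $H$, it would then divide its own partial derivatives. These would all vanish, and the factor would be a $p$--th power in $\Fq[t,\bc]$, which is absurd. So $H$ and $G$ are coprime.

If $\ell^2\mid H(P)$, then $\ell$ divides both $H(P)$ and $G(P)$. For $\ell\neq P(t)$ we can therefore use Theorem \ref{T:sieve}(1). For $\ell=P(t)$, write $H=c_r^eH_1$ with $e\leq1$ and $c_r\nmid H_1$. By Lemma \ref{L:charpoly}, if $P(t)^2\mid H(P)$ then $P(t)\mid H_1(P)$, and we can use Theorem \ref{T:sieve}(2). Altogether, the proportion of $P\in\cP_d$ such that $\ell^2\mid H(P)$ for some $\ell$ of degree greater than $\Lambda$ is at most $Cq^{-\Lambda}+o(1)$.

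Fix $\Lambda$, and let $a=\prod_{\deg\ell\leq\Lambda}\ell^2$. For $d>\Lambda$, the class of $H(P)$ modulo $a$ is determined by the Frobenius of $P$ on $\phi[a]$. By the Chebotarev density theorem \cite[Prop.~6.4.8]{FJ08}, as $d\to\infty$ these Frobenius classes become equidistributed in the image of $\Gamma_d$ in $\GL_r(A/a)$. So the proportion of $P\in\cP_d$ such that $\ell^2\nmid H(P)$ whenever $\deg\ell\leq\Lambda$ is
\[\mu_d\bigl\{\gamma\in\Gamma_d:\ell^2\nmid H(\bc(\gamma))\text{ whenever }\deg\ell\leq\Lambda\bigr\}+o(1).\]
As $\Lambda\to\infty$, this measure decreases to $\delta_d(H)$. The convergence is uniform in $d$, because there are only finitely many cosets $\Gamma_d$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:euler}]
We have $H_\chi(P)=f_P(1)$, so the asymptotic formula is a case of Theorem \ref{T:squarefree}. Note that $H_\chi(\bc(\gamma))=\det(1-\gamma)$. The bound for $\#\mathcal C_\ell$ above, applied to $H_\chi$ and its derivative $G$, gives $\omega_\ell(H_\chi)=O(|\ell|^{-2})$. Also $\omega_\ell(H_\chi)<1$, as the companion matrix of $(X-1)^r+\ell$ shows. Hence the infinite product in \eqref{E:product} is positive.

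Let $r=2$ and $N=|\ell|$. The group $\GL_2(A/\ell)$ has $(N^2-1)(N^2-N)$ elements, of which $N^3-2N$ have the eigenvalue $1$. Every lift to $A/\ell^2$ of the identity satisfies $\det(1-\gamma)=0$. At each of the other $N^3-2N-1$ matrices, the function $\det(1-\gamma)$ has nonzero differential, so it vanishes on a fraction $1/N$ of the lifts. Therefore
\[\omega_\ell(H_\chi)=\frac{1+(N^3-2N-1)/N}{(N^2-1)(N^2-N)}=\frac{N^3-N-1}{N^2(N-1)(N^2-1)}.\qedhere\]
\end{proof}

\subsection{Maximal Frobenius orders}

\begin{proof}[Proof of Theorem \ref{T:maximal}]
Since $f_P$ is a power of the minimal polynomial of $\pi_P$, the condition in the theorem says that the ring $A[X]/(f_P)$ is regular. This ring fails to be regular above $\ell$ exactly when $f_P$, $\partial_Xf_P$ and $\partial_tf_P$ have a common zero $(t,X)=(\lambda,\alpha)$ with $\ell(\lambda)=0$. The latter condition depends only on $f_P$ modulo $\ell^2$.

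Let $F\in\Fq[\bc]$ be the discriminant of $f=X^r+c_1X^{r-1}+\dots+c_r$, and let $G\in\Fq[\bc,\bc']$ be the resultant of $f$ and $c_1'X^{r-1}+\dots+c_r'$. If $A[X]/(f_P)$ is not regular above $\ell$, then $\ell$ divides $F(P)$ and $G(P)$. The coefficient of $(c_r')^r$ in $G$ is $\pm1$, so $G$ has no nonconstant factor in $\Fq[\bc]$, and $F$ and $G$ are coprime. Also $c_r\nmid F$, because there are separable polynomials of degree $r$ over $\Fb$ with constant term zero.

The two parts of Theorem \ref{T:sieve} now show that the proportion of $P\in\cP_d$ for which $A[X]/(f_P)$ fails to be regular above some $\ell$ of degree greater than $\Lambda$ is at most $Cq^{-\Lambda}+o(1)$. We apply the Chebotarev density theorem to the primes of degree at most $\Lambda$ and let $\Lambda\to\infty$, exactly as in the proof of Theorem \ref{T:squarefree}.
\end{proof}

\end{document}
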